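# Phase-resolved measurement of every pure biphoton state with six fixed local settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that six fixed pairs of local orthonormal bases determine every pure state of two photons, whatever the number of modes. No reference mode or knowledge of the coincidence spectrum is needed. Even entangled measurements require four bases. With mode-dependent attenuation and coprime numbers of detectors, six settings also give all amplitudes and phases by an explicit recursion and test whether the state is pure. A larger, dimension-independent number of lossless settings attains the optimal shot-noise scaling.

## Introduction

Photon pairs entangled in many modes carry much of their information in relative phases, which a coincidence spectrum does not show. Voitiv, Lusk and Siemens [1] measured these phases by interfering each mode with a reference mode of the same state. Their measurements are chosen after the spectrum is known and require a suitable occupied reference. Imaging methods have instead used an external reference state [2] or the structure of down-conversion [3].

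One would like a few fixed settings that work for all states. Four orthonormal bases distinguish all pure states in any dimension [4–6], and three do not once the dimension exceeds two [6,7]. Those bases have no product structure, however, so they cannot generally be measured on separated photons. Four product bases already fail for two qubits [6]. For $m\le n$ local modes, full tomography on one side gives a scheme with $4(m+1)$ product bases [8]. Other local schemes exclude exceptional states or restrict the class of states [9–11]. For qubit registers, local measurements can use a nearly optimal number of copies, but with a growing number of settings [12].

In this paper, we show that six product bases suffice for all pure states in all dimensions. To our knowledge, no dimension-independent bound has been published, although the simpler product argument of §S.5 would give sixteen. We then give a direct reconstruction that also removes the purity assumption of Ref. [1], and finally treat shot noise. All results are theoretical.

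## Concept of Measuring Phase with Fixed Local Settings

Let photons $A$ and $B$ have $m\ge2$ and $n\ge2$ modes, and write
$$
|\Psi\rangle=\sum_{a=0}^{m-1}\sum_{b=0}^{n-1}c_{a,b}\,|a,b\rangle .
$$
A *lossless setting* is one orthonormal basis for each photon. It yields $mn$ coincidence probabilities, recorded together with mode sorters or one at a time with holograms.

**Theorem 1.** *For all $m,n\ge2$, there are six lossless settings whose coincidence probabilities determine every pure state, among pure states, up to a global phase.*

Call an operator *invisible* if its diagonal vanishes in every measured product basis. Two pure states give the same data exactly when the difference of their projectors is invisible. We must therefore exclude invisible, traceless, Hermitian operators of rank two [6,13].

For an operator $Q$ on both photons and complex $x\ne0$, define the $n\times n$ matrix
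$$
Q(x)=\sum_{a,a'}x^{a-a'}\,{}_A\langle a|Q|a'\rangle_A . \tag{1}
$$
It is obtained by multiplying $Q$ on the left and right by rectangular matrices, so $\operatorname{rank}Q(x)\le\operatorname{rank}Q$. Its entries lie in the space $\mathcal L$ spanned by $x^{1-m},\dots,x^{m-1}$. A nonzero element of $\mathcal L$ has at most $2m-2$ zeros with $x\neq0$.

On the unit circle, $Q(x)=m\langle x|Q|x\rangle$, where $|x\rangle=m^{-1/2}\sum_a x^{-a}|a\rangle$. Let $\Omega_1,\Omega_2,\Omega_3$ be the sets of solutions of $x^m=1,-1,i$. Each $\{|x\rangle:x\in\Omega_l\}$ is an orthonormal Fourier basis. The function
$$
R(x)=\frac{2x^m-1}{2-x^m} \tag{2}
$$
takes a constant value $t_l$ of modulus one on $\Omega_l$, namely $1$, $-1$ and $(-4+3i)/5$.

**Lemma 1.** *If $p,q\in\mathcal L$ and $p+Rq$ vanishes on $\Omega_1\cup\Omega_2\cup\Omega_3$, then it vanishes identically.*

*Proof.* The polynomial $x^{m-1}[(2-x^m)p+(2x^m-1)q]$ has degree at most $3m-2$ and has $3m$ zeros. ∎

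Three fixed settings can thus imitate an experiment in which photon $A$ has a continuous outcome $x$ and the analyzer for $B$ is tuned to $t=R(x)$. Two such triples will suffice.

Interpolation, a diagonal phase mask and a leading-term argument are the ingredients of Jaming's four bases for a single system [5,6]. The new ingredients here are the link (2) between the analyzers and two weak rotations that turn redundant outcomes into the missing equations. Rotations of widely separated strengths are also used, for a particle on a line, in Ref. [14].

## Six lossless settings for measuring all entangled modes

The case $m=n=2$ is treated in §S.4. Otherwise, exchange the photons if necessary so that $n\ge3$. Indices $b$ are read modulo $n$.

Define a twisted shift on photon $B$ by
$$
W_t|b\rangle=|b+1\rangle\quad(0\le b\le n-2),\qquad W_t|n-1\rangle=t|0\rangle .
$$
It is unitary for $|t|=1$. Each power $W_t^u$ with $0\le u<n$ is affine in $t$.

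Introduce the phase mask $D=\operatorname{diag}(e^{i\theta_b})$, with
$$
\theta_b=2^{-b}\quad(0\le b\le n-2),\qquad \theta_{n-1}=\theta_0,
$$
and put $W_t'=DW_tD^\dagger$. The mask has two properties.

**(P1)** The difference $T=W_t'-W_t$ is independent of $t$, because $\theta_{n-1}=\theta_0$.

**(P2)** For each $u\not\equiv0$, the $n$ numbers $\theta_{b+u}-\theta_b$ are distinct and lie in $(-1,1)$. This is checked in §S.1.

With $\varphi_b=\theta_{b+1}-\theta_{b-1}$, set
$$
Z=\operatorname{diag}\!\big(-ie^{-i\varphi_b/2}\big),\qquad J=\operatorname{diag}\!\big(2\sin(\varphi_b/2)\big).
$$
By (P2) with $u=2$, the real entries $J_b$ are distinct.

For each $l$, abbreviate $W=W_{t_l}$, $W'=W'_{t_l}$ and $F=t_lW^{-1}ZW^{-1}$. For $\delta>0$, define the unitaries
$$
U_l=e^{\delta(WF-F^\dagger W^\dagger)}W,\qquad U_l'=e^{\delta(W'F-F^\dagger W'^\dagger)}W' .
$$
Their first-order terms are $\delta(WFW-F^\dagger)$ and $\delta(W'FW'-F^\dagger)$. The matrices $W'W^{-1}$ and $W^{-1}W'$ are diagonal, with entries $e^{i(\theta_b-\theta_{b-1})}$ and $e^{i(\theta_{b+1}-\theta_b)}$. Hence
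$$
W'FW'-WFW=t_l\operatorname{diag}(e^{i\varphi_b}-1)Z=t_lJ,
$$
and so
$$
U_l'-U_l=T+\delta\,t_lJ+O(\delta^2). \tag{3}
$$

On photon $A$, define
$$
V=e^{i\delta^2G},\qquad G=\sum_{a=0}^{m-2}(a+1)(m-1-a)\big(|a+1\rangle\langle a|+|a\rangle\langle a+1|\big).
$$
The six settings are as follows, for $l=1,2,3$.

| Setting | Basis for $A$ | Basis for $B$ |
|---|---|---|
| $l$ | $\vert x\rangle$, $x\in\Omega_l$ | orthonormal eigenbasis of $U_l$ |
| $l+3$ | $V\vert x\rangle$, $x\in\Omega_l$ | orthonormal eigenbasis of $U_l'$ |

We show that they work for every sufficiently small $\delta>0$. Two lemmas, proved in §S.2 and §S.3, are needed.

**Lemma 2.** *Let $M(t)$ be an $n\times n$ matrix, holomorphic and of rank at most two near $t=0$. Suppose that*
$$
\operatorname{tr}[M(t)W_t^u]=\operatorname{tr}[M(t)W_t'^{\,u}]=\operatorname{tr}[M(t)J]=0
$$
*for all small $t$ and $0\le u<n$. Then $M=0$.*

**Lemma 3.** *Let $Q=|\Psi\rangle\langle\Psi|-|\Phi\rangle\langle\Phi|$. If $Q(x)=0$ and $\operatorname{tr}\big([G,Q](x)\big)=0$ for all $|x|=1$, then $Q=0$.*

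*Proof of Theorem 1.* Suppose the settings fail along a sequence $\delta\to0$. Then there are invisible, traceless, Hermitian operators $Q_\delta$ of rank two and unit norm. Along a subsequence, they converge to a traceless Hermitian $Q\ne0$ of rank at most two. This $Q$ is a multiple of a difference of two pure states.

Every power of a unitary is a linear combination of its eigenprojectors. Invisibility therefore gives
$$
\operatorname{tr}[Q_\delta(x)U_l^u]=0,\qquad \operatorname{tr}[(V^\dagger Q_\delta V)(x)\,U_l'^{\,u}]=0 \tag{4}
$$
for $x\in\Omega_l$ and $0\le u<n$.

*Step 1: the unrotated analyzers.* Let $\delta\to0$ in Eqn. (4). Since $W_t^u$ and $W_t'^{\,u}$ are affine in $t$, Lemma 1 gives the identities of rational functions
$$
\operatorname{tr}[Q(x)W_{R(x)}^u]=\operatorname{tr}[Q(x)W_{R(x)}'^{\,u}]=0 . \tag{5}
$$

*Step 2: the rotation of $B$.* Subtract the two equations (4) with $u=1$. Using Eqn. (3) and $V=1+O(\delta^2)$, we find
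$$
\delta^{-1}\operatorname{tr}[Q_\delta(x)T]+R(x)\operatorname{tr}[Q_\delta(x)J]=O(\delta)
$$
at all $3m$ points. By (P1), the first term is the same element of $\mathcal L$ for all three values of $l$. Its values converge at $3m$ points, so it converges to some $p\in\mathcal L$. With $j(x)=\operatorname{tr}[Q(x)J]$, Lemma 1 gives
$$
(2-x^m)\,p(x)+(2x^m-1)\,j(x)=0
$$
identically. Thus $j$ vanishes at the $m$ roots of $x^m=2$.

Since $j$ is real on the unit circle, $j(1/\bar x)=\overline{j(x)}$. It therefore also vanishes at the $m$ roots of $x^m=1/2$. These $2m$ zeros force
$$
\operatorname{tr}[Q(x)J]=0\quad\text{for all }x\neq0. \tag{6}
$$

*Step 3: the conditional state of $B$.* The function $R$ has a simple zero at $x_0=2^{-1/m}$, so it has a local holomorphic inverse $x(t)$ with $x(0)=x_0$. By Eqns. (5) and (6), Lemma 2 applies to $M(t)=Q(x(t))$. Hence $Q(x)$ vanishes near $x_0$, and therefore identically.

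*Step 4: the rotation of $A$.* Subtract the two equations (4) with $u=0$, in which the unitaries on $B$ do not appear. Substitute
$$
V^\dagger Q_\delta V=Q_\delta-i\delta^2[G,Q_\delta]+O(\delta^4),
$$
divide by $\delta^2$ and take the limit. The element $\operatorname{tr}([G,Q](x))$ of $\mathcal L$ vanishes at $3m$ points, so it is zero. Lemma 3 now gives $Q=0$, a contradiction. ∎

For a fixed working $\delta$, the norm of the data has a positive minimum on the compact set of unit-norm, traceless, Hermitian operators of rank two. The state is therefore a Lipschitz function of the data, and all sufficiently nearby choices of six settings also work.

## Attenuated reference for direct phase and purity measurements

The method of Ref. [1] is direct, in that it requires no fit. Six fixed settings can share this property if the analyzers may attenuate. A *filtered setting* applies a mode-dependent amplitude and phase to each photon, followed by a Fourier sorter.

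Assume that $m$ and $n$ are coprime. This can always be arranged by adding empty modes, and one empty mode is enough when $m=n$. Put $N=mn$.

**Theorem 2.** *The coincidence probabilities, per incident pair, of six fixed filtered settings decide whether an arbitrary state $\rho$ is pure. If it is, they give its state vector through Eqn. (9).*

The construction combines the prime-factor indexing of the Fourier transform [15] with the idea of recovering a polynomial from its modulus on two circles [16,17].

*Proof.* Give the mode $|a,b\rangle$ the label $k=na+mb$. The labels are distinct and lie in $[0,2N)$. Define
$$
P(z,w)=\sum_{k,k'}\rho_{kk'}z^k\bar w^{k'} .
$$
Fix $0<q<1$. For $s\in\{\sqrt q,q\}$ and $l\in\{0,1,2\}$, use the amplitude transmissions
$$
s^{na}e^{2\pi ila/(3m)}\ \text{ on }A,\qquad s^{mb}e^{2\pi ilb/(3n)}\ \text{ on }B .
$$
By the Chinese remainder theorem, each pair of output ports is $(h\bmod m,\,h\bmod n)$ for a unique $0\le h<N$. Its coincidence probability is $P(z,z)/N$ at $z=se^{2\pi i(3h+l)/(3N)}$. Each triple of settings thus samples $P(z,z)$ at $3N$ equally spaced points of a circle.

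The angular frequencies that can occur are $\nu=n(a-a')+m(b-b')$. If two agree modulo $N$, their values of $a-a'$ differ by $0$ or $\pm m$, and their values of $b-b'$ differ by $0$ or $\pm n$. The frequencies then differ by at most $2N$. Distinct frequencies are therefore distinct modulo $3N$, and a discrete Fourier transform returns every coefficient
$$
P_\nu^{(s)}=\sum_{k-k'=\nu}\rho_{kk'}s^{k+k'} .
$$
Set $I_\nu=P_\nu^{(q)}$ and $C_\nu=q^{-\nu/2}P_\nu^{(\sqrt q)}$. For $|z|=1$, we then know
$$
I(z)=\sum_\nu I_\nu z^\nu=P(qz,qz),\qquad C(z)=\sum_\nu C_\nu z^\nu=P(z,qz). \tag{7}
$$
The function $C$ is the complex interference term between the state and its own attenuated copy, which serves as the reference.

*Purity.* Write $\rho=\sum_r|\Psi_r\rangle\langle\Psi_r|$ with nonzero vectors, and let $\psi_r(z)=\sum_k\langle k|\Psi_r\rangle z^k$. Away from the finitely many zeros of $I$, the Cauchy–Schwarz inequality gives $|C|^2/I\le\sum_r|\psi_r(z)|^2$. Hence
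$$
\Gamma=\frac1{2\pi}\int_0^{2\pi}\frac{|C(e^{i\alpha})|^2}{I(e^{i\alpha})}\,d\alpha\le\operatorname{tr}\rho=1 . \tag{8}
$$
Pure states give equality. Conversely, equality makes the vectors $(\psi_r(z))_r$ and $(\psi_r(qz))_r$ parallel almost everywhere on the circle. Each rational function $\psi_r/\psi_1$ is then invariant under $z\mapsto qz$, and its Laurent series at zero shows that it is constant. Thus $\Gamma=1$ exactly when $\rho$ is pure.

*Reconstruction.* For a pure state, let $\psi(z)=\sum_kc_kz^k$, with $c_k=0$ for integers that are not labels. Eqn. (7) gives $I=|\psi(qz)|^2$ and $C=\psi(z)\overline{\psi(qz)}$, so
$$
\psi(z)I(z)=\psi(qz)C(z).
$$
Let $k_0$ and $k_0+L$ be the smallest and largest occupied labels. The lowest frequency in both $I$ and $C$ is $-L$, and $I_{-L}=q^{k_0}C_{-L}\ne0$. The data therefore identify $L$ and $k_0$. Comparing coefficients of $z^{k-L}$ gives, for $k_0<k\le k_0+L$,
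$$
c_k=\frac{\sum_{j=k_0}^{k-1}c_j\,\big(I_{k-j-L}-q^jC_{k-j-L}\big)}{(q^k-q^{k_0})\,C_{-L}} . \tag{9}
$$
Start from $c_{k_0}=1$ and normalize at the end. ∎

The denominator never vanishes, so gaps in the spectrum do not interrupt the induction. The loss can also be kept moderate. With $q=e^{-1/(4N)}$, every two-photon mode is transmitted with probability greater than $1/e$.

## Shot-Noise-Limited Measurements of Entangled Modes

Theorems 1 and 2 concern exact probabilities. With more settings, the noise amplification can be bounded independently of both the state and the dimension.

**Theorem 3.** *There are absolute constants $K$ and $C_0$ with the following property. For all $m,n$, there are $K$ fixed lossless settings and an estimator $\hat\Psi$ such that, with $\mathcal N$ pairs divided equally among the settings,*
$$
\mathbb E\big[1-|\langle\hat\Psi|\Psi\rangle|^2\big]\le C_0\,\frac{mn}{\mathcal N}
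$$
*for every pure state $\Psi$.*

The proof is in §S.5. The rate is optimal: even a joint measurement of all the pairs has mean infidelity at least $(mn-1)/(\mathcal N+mn)$ on a uniformly random pure state [18]. The bound involves no reference amplitude, whereas an inductive chain of references becomes noisy when it passes through a weak mode.

## Conclusion

Six fixed local settings determine every pure biphoton state. The least number of product bases is consequently four, five or six in every dimension, so measuring the photons separately costs at most two more bases than measuring them jointly.

The exact minimum remains open. We have not estimated how small $\delta$ must be or how noise propagates through Eqn. (9). The three theorems also use different analyzers, and we do not know whether one set of six can be lossless, direct and shot-noise optimal at once.

## Supplementary Document

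### S.1. The Phase Mask

All $\theta_b$ lie in $(0,1]$, so their differences lie in $(-1,1)$. The only distinct indices with equal values of $\theta$ are $0$ and $-1$. Suppose that
$$
\theta_{b+u}-\theta_b=\theta_{b'+u}-\theta_{b'},\qquad b\not\equiv b',\quad u\not\equiv0 .
$$

If the common difference is nonzero, it determines its two powers of two, by uniqueness of binary expansions. Then $\theta_b=\theta_{b'}$ and $\theta_{b+u}=\theta_{b'+u}$, so $\{b,b'\}=\{b+u,b'+u\}=\{0,-1\}$.

If the common difference is zero, then $\{b,b+u\}=\{b',b'+u\}=\{0,-1\}$.

In both cases, adding $u$ exchanges $0$ and $-1$. This requires $u\equiv1\equiv-1$, which is impossible for $n\ge3$. Property (P2) follows.

### S.2. Proof of Lemma 2

Put $t=y^n$ and $Y=\operatorname{diag}(1,y,\dots,y^{n-1})$. Let $S=W_1$ be the ordinary cyclic shift. For $y\ne0$,
$$
W_t=y\,Y^{-1}SY,\qquad W_t'=y\,Y^{-1}DSD^\dagger Y .
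$$
Since $Y$ commutes with $J$, the matrix $\hat M(y)=YM(y^n)Y^{-1}$ satisfies
$$
\operatorname{tr}[\hat MS^u]=\operatorname{tr}[\hat MDS^uD^\dagger]=\operatorname{tr}[\hat MJ]=0 . \tag{S.1}
$$

Suppose $M\ne0$, and let $y^\nu M_0$ be the lowest nonzero term in the Laurent series of $\hat M$. Then $M_0$ satisfies Eqn. (S.1). It has rank at most two, being the limit of $y^{-\nu}\hat M(y)$.

The entry $\hat M_{bb'}=y^{b-b'}M_{bb'}(y^n)$ contains only powers congruent to $b-b'$ modulo $n$. Choose $0\le u<n$ with $u\equiv-\nu$. The only possible nonzero entries of $M_0$ are then $\mu_b=(M_0)_{b,b+u}$. These lie in distinct rows and columns, so at most two are nonzero.

Eqn. (S.1) gives
$$
\sum_b\mu_b=0,\qquad\sum_b\lambda_b\mu_b=0,
$$
where $\lambda_b=e^{i(\theta_{b+u}-\theta_b)}$ if $u\ne0$ and $\lambda_b=J_b$ if $u=0$. In either case the $\lambda_b$ are distinct. The two equations then have no solution with exactly one or two nonzero entries. This contradicts $M_0\ne0$. ∎

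### S.3. Proof of Lemma 3

The argument is a finite-mode version of the transport-of-intensity method [19]. Write $x=e^{i\alpha}$ and $\ell=a-(m-1)/2$. Associate to $\Psi$ the $\mathbb C^n$-valued function
$$
f(\alpha)=\sum_ae^{i\ell\alpha}\,{}_A\langle a|\Psi\rangle,
$$
and define $g$ from $\Phi$ in the same way.

The hypothesis $Q(x)=0$ says that $ff^\dagger=gg^\dagger$. Thus $f=e^{i\gamma}g$ wherever $g\ne0$. For any component $g_b\not\equiv0$, the factor $e^{i\gamma}=f_b/g_b$ is a rational function of $x$ with modulus one on the circle. It has no poles there, so $\gamma(\alpha)$ can be chosen smooth on $\mathbb R$.

Let $w=2\cos\alpha$. The identities
$$
\tfrac{m^2-1}{4}-\ell(\ell+1)=(a+1)(m-1-a),\qquad \tfrac{m^2-1}{4}-\ell(\ell-1)=a(m-a)
$$
show that the function associated to $G\Psi$ is $(wf')'+\tfrac{m^2-1}{4}wf$. Here primes denote derivatives in $\alpha$. Consequently,
$$
\operatorname{tr}\big([G,|\Psi\rangle\langle\Psi|](x)\big)=2i\operatorname{Im}\big[f^\dagger(wf')'\big]=2i\big(w\operatorname{Im}f^\dagger f'\big)' .
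$$

Since $\operatorname{Im}f^\dagger f'-\operatorname{Im}g^\dagger g'=\gamma'\|g\|^2$, the second hypothesis makes $w\gamma'\|g\|^2$ constant. The constant is zero because $w(\pi/2)=0$. The zeros of $w\|g\|^2$ are isolated, so $\gamma$ is constant. Hence $\Psi=e^{i\gamma}\Phi$ and $Q=0$. ∎

### S.4. Two Modes per Photon

For $m=n=2$, measure the local eigenbases of the pairs
$$
(\sigma_y,\sigma_x),\ (\sigma_y,\sigma_y),\ (\sigma_y,\sigma_z),\ (\sigma_z,\sigma_x),\ (\sigma_z,\sigma_y),\ (\sigma_z+\tfrac12\sigma_x,\sigma_z).
$$
These determine both reduced operators and six correlations. An invisible Hermitian operator therefore has the form
$$
Q=\sigma_x\otimes(\mathbf v\cdot\boldsymbol\sigma)-\tfrac12v_z\,\sigma_z\otimes\sigma_z,\qquad\mathbf v\in\mathbb R^3 .
$$
All singular values of the first term equal $|\mathbf v|$, and the second term has norm at most $|\mathbf v|/2$. Thus $Q$ is zero or invertible, and never has rank two.

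### S.5. Proof of Theorem 3

*One photon.* We use a result of Voroninski [20, Sec. 2]. There are absolute constants $\kappa\ge4$ and $c>0$ such that, for all large $d$, some $\kappa$ orthonormal bases of $\mathbb C^d$ satisfy
$$
\big\|\,|Ax|^2-|Ay|^2\big\|_1\ge4c\,\|xx^\dagger-yy^\dagger\|_{\rm op}\qquad\text{for all }x,y\in\mathbb C^d .
$$
Here $A$ is the isometry formed by stacking the $\kappa$ unitaries and dividing by $\sqrt\kappa$. Moduli are taken entrywise. After decreasing $c$, the finitely many remaining dimensions are covered by the four-basis theorem [6] and compactness.

Choose the phase of $y$ so that $\langle x|y\rangle\ge0$. Then
$$
\|xx^\dagger-yy^\dagger\|_{\rm op}\ge\tfrac12\|x-y\|\|x+y\|,\qquad \|x+y\|\ge(\|x\|+\|y\|)/\sqrt2 .
$$
The Cauchy–Schwarz inequality now gives
$$
\big\|\,|Ax|-|Ay|\,\big\|_2\ge c\operatorname{dist}(x,y),\qquad \operatorname{dist}(x,y)=\min_\theta\|x-e^{i\theta}y\| . \tag{S.2}
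$$

*Two photons.* Take such isometries $A$ and $B$ in dimensions $m$ and $n$, and measure all $K=\kappa^2$ pairs of bases. Regard normalized states $\Psi,\Phi$ as $m\times n$ matrices, and put
$$
\Delta=\big\|\,|A\Psi B^T|-|A\Phi B^T|\,\big\|_F .
$$
Apply Eqn. (S.2) for $B$ to each row. This gives a diagonal unitary $\Lambda$ with $\|A\Psi-\Lambda A\Phi\|_F\le\Delta/c$. For any $\xi\in\mathbb C^n$, Eqn. (S.2) for $A$ gives
$$
c\operatorname{dist}(\Psi\xi,\Phi\xi)\le\|(A\Psi-\Lambda A\Phi)\xi\| .
$$

Let $\xi\in\mathbb C^n$ and $\eta\in\mathbb C^m$ be independent standard complex Gaussian vectors. Set $s_1=|\eta^T\Psi\xi|$ and $s_2=|\eta^T\Phi\xi|$. Averaging first over $\eta$ and then over $\xi$ yields
$$
\mathbb E(s_1-s_2)^2\le\mathbb E\operatorname{dist}(\Psi\xi,\Phi\xi)^2\le\Delta^2/c^4 .
$$
Since $\mathbb Es_1^2=\mathbb Es_2^2=1$, the variable $H=s_1^2-s_2^2$ satisfies $\|H\|_{L^1}\le2\Delta/c^2$.

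With $Q=|\Psi\rangle\langle\Psi|-|\Phi\rangle\langle\Phi|$, Wick's formula gives
$$
\mathbb EH^2=(\operatorname{tr}Q)^2+\|\operatorname{tr}_AQ\|_F^2+\|\operatorname{tr}_BQ\|_F^2+\|Q\|_F^2\ge\|Q\|_F^2 .
$$
As $H$ is a polynomial of degree four in Gaussian variables, hypercontractivity [21] gives $\|H\|_{L^4}\le9\|H\|_{L^2}$. Hölder's inequality, in the form $\|H\|_{L^2}^3\le\|H\|_{L^1}\|H\|_{L^4}^2$, then gives $\|H\|_{L^2}\le81\|H\|_{L^1}$. Therefore
$$
2\big(1-|\langle\Psi|\Phi\rangle|^2\big)=\|Q\|_F^2\le(162/c^2)^2\Delta^2 . \tag{S.3}
$$

*Counting statistics.* The quantity $\Delta^2$ is the average over settings of $\sum(\sqrt{p_\Psi}-\sqrt{p_\Phi})^2$, where the sum runs over the $mn$ outcomes. An outcome of probability $p>0$ has an observed frequency $\hat p$ with
$$
\mathbb E(\sqrt{\hat p}-\sqrt p)^2\le\mathbb E(\hat p-p)^2/p\le K/\mathcal N .
$$
Outcomes with $p=0$ contribute nothing. The distance $\Delta_{\rm obs}$ between the true and observed data thus satisfies $\mathbb E\Delta_{\rm obs}^2\le Kmn/\mathcal N$.

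Let $\hat\Psi$ be a pure state whose data are closest to the observations in this distance. Its data lie within $2\Delta_{\rm obs}$ of those of $\Psi$, and Eqn. (S.3) proves the theorem. ∎
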